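\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,esint}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Babs}[1]{\Big|#1\Big|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\BNorm}[2]{\Big\|#1\Big\|_{#2}}
\newcommand{\gam}[1]{|#1|_{\gamma}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\bddlin}{\mathscr{L}}
\newcommand{\Mac}{\mathfrak{M}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}

\swapnumbers \numberwithin{equation}{section}
\theoremstyle{plain}
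\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[An almost symmetric $T(1)$ theorem]{An operator-valued $T(1)$ theorem for almost symmetric singular integrals in UMD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Hyt\"onen proved a $T(1)$ theorem for operator-valued singular integrals in UMD (unconditional martingale differences) spaces under the plain BMO (bounded mean oscillation) condition, provided that $T1=(T^*1)^*$. We show that this symmetry is only needed modulo the Macaev class: it suffices that $T1-(T^*1)^*$ has bounded mean oscillation in the norm equivalent to $\sum_n h_n(B)/n$, where $h_n$ are the Hilbert numbers, the smallest of all $s$-numbers. In every infinite-dimensional complex UMD space, no weaker decay of any $s$-numbers is sufficient. The main step is a bound for a single paraproduct. It also extends the logarithmic estimate for matrix paraproducts in terms of the operator-norm BMO from Hilbert spaces to all finite-dimensional spaces, with a constant controlled by the UMD constant.
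\end{abstract}

\section{Introduction}

The $T(1)$ theorem of David and Journ\'e \cite{DJ} rests on splitting a singular integral
\begin{equation*}
  Tf(x)=\int_{\R^d}K(x,y)f(y)\ud y
\end{equation*}
into a cancellative part and two paraproducts, whose symbols are $T1$ and $T^*1$. Suppose that $f$ takes values in a UMD space $X$, and $K$ in the space $\bddlin(X)$ of bounded operators. The cancellative part is then well understood, once uniform bounds are replaced by $R$-bounds; see \cite{Figiel,HH,HW} and \cite[Chapter 12]{HNVW3}. The difficulty lies in the paraproducts $\Pi_b$. In a Hilbert space $H$ of dimension $n$, Katz \cite{Katz} and Nazarov, Treil and Volberg \cite{NTV} proved that
\begin{equation}\label{eq:log}
  \Norm{\Pi_b}{\bddlin(L^2(\R;H))}\leq C(1+\log n)\Norm{b}{\BMO(\R;\bddlin(H))},
\end{equation}
even with the smaller strong-operator BMO norm on the right. Their estimate is sharp \cite{NPTV}, and Mei \cite{Mei} showed that the logarithm persists for bounded symbols. So $T1,(T^*1)^*\in\BMO(\R^d;\bddlin(X))$ cannot be the right hypothesis in infinite dimensions.

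Two ways around this obstruction are known. One is to strengthen the BMO condition, typically by confining the symbols to a space of operators that is itself UMD \cite{HH,Hyt:Tb,HW}. This works for Schatten classes, but a general UMD space comes with no known substitute for them. As far as we know, these criteria do not even cover all bounded symbols whose values have rank one. The other way is symmetry. Following the work of Blasco and Pott \cite{BP} and Hong, Liu and Mei \cite{HLM} in Hilbert spaces, Hyt\"onen \cite{Hyt} proved the $T(1)$ theorem in every UMD space under the condition
\begin{equation}\label{eq:symm}
  T1=(T^*1)^*\in\BMO(\R^d;\bddlin(X)).
\end{equation}
His bound is quadratic in the UMD constant, and Lorist and van Neerven \cite{LvN} have since shown that this is optimal already for the Hilbert transform.

In this paper we determine by how much the equality in \eqref{eq:symm} may fail. For $B\in\bddlin(X)$, let $a_n(B)=\inf\{\Norm{B-F}{}:\operatorname{rank}F<n\}$ be the approximation numbers; in Hilbert spaces these are the singular values. The \emph{Hilbert numbers} are
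\begin{equation*}
  h_n(B):=\sup\big\{a_n(RBS):\ \Norm{S}{\ell^2_N\to X}\leq1,\ \Norm{R}{X\to\ell^2_N}\leq 1,\ N\geq1\big\}.
\end{equation*}
All $s$-numbers, such as those of Gelfand, Kolmogorov, Weyl and Bernstein, lie between $h_n$ and $a_n$; see \cite{Pietsch}. We define the \emph{Macaev class}
\begin{equation*}
  \Mac(X):=\Big\{B\in\bddlin(X):\sum_{n=1}^\infty\frac{h_n(B)}{n}<\infty\Big\},
\end{equation*}
which has a natural norm given in Section \ref{sec:prelim}. In a Hilbert space, this is the classical Macaev ideal \cite{GK}, which contains every Schatten class $S^r$, $r<\infty$. In general, it contains all nuclear operators and all $B$ with $a_n(B)=O((\log n)^{-1-\eps})$. It may also contain non-compact operators, such as the inclusion $\ell^r\to\ell^s$, $1<r<s<\infty$, viewed as an operator on $\ell^r\oplus\ell^s$.

Here is our main result; the quantitative version is Theorem \ref{thm:T1}.

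\begin{theorem}[Almost symmetric $T(1)$ theorem]\label{thm:T1intro}
Let $X$ be a UMD space and $p\in(1,\infty)$. Let $T$ be a singular integral with an $\bddlin(X)$-valued kernel that satisfies the $R$-bounded Calder\'on--Zygmund estimates and the weak $R$-boundedness property of Section \ref{sec:setup}. If
\begin{equation}\label{eq:almost}
  T1,\ (T^*1)^*\in\BMO(\R^d;\bddlin(X)),\qquad T1-(T^*1)^*\in\BMO(\R^d;\Mac(X)),
\end{equation}
then $T$ is bounded on $L^p(\R^d;X)$.
\end{theorem}

The theorem of \cite{Hyt} is the case in which the difference in \eqref{eq:almost} vanishes. The next result shows that the summability defining $\Mac(X)$ is exactly what is needed. This holds in each individual space and for each choice of $s$-numbers. Below, $C_T$ is the sum of the $R$-bounds in the kernel estimates and the weak boundedness property.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $X$ be an infinite-dimensional complex UMD space, $p\in(1,\infty)$, and let $s_n$ be any $s$-numbers. Given $\sigma_1\geq\sigma_2\geq\dots\geq0$, consider all $T$ as in Section \ref{sec:setup} with
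\begin{equation*}
  C_T\leq\sigma_1,\qquad T^*1=0,\qquad s_n\big((T1)(x)\big)\leq\sigma_n\quad\text{for all $n$ and $x$}.
\end{equation*}
Then, whether the series converges or not,
\begin{equation*}
  \sup_T\Norm{T}{\bddlin(L^p(\R^d;X))}\eqsim\sum_{n=1}^\infty\frac{\sigma_n}{n},
\end{equation*}
with constants independent of the sequence $(\sigma_n)$.
\end{theorem}

Like \eqref{eq:symm}, condition \eqref{eq:almost} is not necessary for the boundedness of an individual operator. Remark \ref{rem:ideal} discusses optimality among arbitrary operator ideals, which we obtain in Hilbert spaces but leave open in general.

Theorem \ref{thm:T1intro} follows from the results of \cite{HH,Hyt} and the following estimate, which involves no symmetry and no $R$-boundedness.

\begin{theorem}[Paraproducts with Macaev symbols]\label{thm:parapIntro}
Let $X$ be a UMD space and $p\in(1,\infty)$. Then
\begin{equation*}
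  \Norm{\Pi_b}{\bddlin(L^p(\R^d;X))}\leq C\Norm{b}{\BMO_d(\R^d;\Mac(X))},
\end{equation*}
where $C$ depends only on $d$, $p$ and an upper bound for the UMD constant of $X$.
\end{theorem}

In view of \eqref{eq:rank} below, this gives an extension of \eqref{eq:log}.

\begin{corollary}
If $\dim X=n$, then, with $C$ as above,
\begin{equation*}
  \Norm{\Pi_b}{\bddlin(L^p(\R^d;X))}\leq C(2+\log n)\Norm{b}{\BMO_d(\R^d;\bddlin(X))}.
\end{equation*}
\end{corollary}

Let us describe the proof. As in \cite{Hyt}, we pair the symbol with a tensor built from two martingales. In the symmetric case this tensor is bounded in the projective norm, but here it is not. We split it into pieces $A_m$ according to the size of the martingale increments. A deterministic inequality controls the action of an operator on $A_m$ by averages of its Hilbert numbers, up to an error involving the \emph{injective} norm of $A_m$. The main point is that these injective norms decay geometrically, although the injective tensor product is not a UMD space. To prove it, we reveal the norming functional gradually through noisy signs and apply the UMD property in the enlarged filtration.

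Several ingredients have precedents. Counting the jumps of a martingale is the method of L\'epingle's inequality, see \cite{PX}, and paraproducts are split along such stopping times in \cite{DMT,KZ}. The control of a drift by relative entropy goes back to F\"ollmer \cite{Follmer}, and our noisy signs are in the spirit of stochastic localisation \cite{Eldan}. Suprema of martingales of the kind that we meet are studied in online learning \cite{RST}, where the UMD property also plays a role \cite{FRS}. The example behind Theorem \ref{thm:sharp} is a smooth variant of Mei's use of triangular truncation \cite{Mei}. Hilbert space counterexamples are also transplanted to other spaces in \cite[Section 9]{HLYY}.

Section \ref{sec:prelim} contains preliminaries, and Section \ref{sec:parap} the proof of Theorem \ref{thm:parapIntro}. The $T(1)$ theorem is formulated precisely in Section \ref{sec:setup} and proved in Section \ref{sec:T1proof}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}.

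\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a UMD space with UMD constants $\beta_{p,X}$. In particular $X$ is reflexive, and $\beta_{p',X^*}=\beta_{p,X}$; see \cite[Chapter 4]{HNVW1}. Let $\mathscr D$ be any system of dyadic cubes in $\R^d$. We write $\ave{f}_Q=\fint_Qf$ and
\begin{equation*}
  \D_Qf:=\sum_{Q'\text{ child of }Q}1_{Q'}\big(\ave{f}_{Q'}-\ave{f}_Q\big).
\end{equation*}

\subsection{The Macaev class}
For $B\in\bddlin(X)$, let
\begin{equation*}
  \nu_n(B):=\sup\Big\{\frac{\abs{\tr(RBS)}}{n}:\Norm{S}{\ell^2_n\to X}\leq1,\ \Norm{R}{X\to\ell^2_n}\leq1\Big\},\qquad
  \Norm{B}{\Mac}:=\sum_{n=1}^\infty\frac{\nu_n(B)}{n}.
\end{equation*}
Each $\nu_n$ is a seminorm, and $\nu_1(B)=\Norm{B}{}$. By the singular value decomposition, $\nu_n(B)$ is also the supremum of $\frac1n\sum_{j\leq n}a_j(RBS)$ over all $R,S$ in the definition of $h_n$. Hence $\nu_n$ decreases with $n$, and $h_n\leq\nu_n\leq\frac1n\sum_{j\leq n}h_j$. It follows that
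\begin{equation}\label{eq:Macnorm}
  \sum_{n=1}^\infty\frac{h_n(B)}{n}\leq\Norm{B}{\Mac}\leq2\sum_{n=1}^\infty\frac{h_n(B)}{n},\qquad
  \sum_{i=0}^\infty\nu_{2^i}(B)\leq2\Norm{B}{\Mac}.
\end{equation}
Moreover,
\begin{equation}\label{eq:rank}
  \Norm{B}{}\leq\Norm{B}{\Mac}\leq(2+\log n)\Norm{B}{}\qquad\text{if }\operatorname{rank}B\leq n,
\end{equation}
since then $\nu_j(B)\leq\min(1,n/j)\Norm{B}{}$. The first inequality holds for all $B$.

For $b\in L^1_{\loc}(\R^d;\bddlin(X))$, we set
\begin{equation*}
  \Norm{b}{\BMO(\R^d;\Mac(X))}:=\sup_Q\fint_Q\Norm{b-\ave{b}_Q}{\Mac},
\end{equation*}
with the supremum over all cubes. The dyadic version $\BMO_d$ uses only $Q\in\mathscr D$, and $\BMO(\R^d;\bddlin(X))$ is defined in the same way with the operator norm. As $\Norm{\cdot}{\Mac}$ is a sum of continuous seminorms on $\bddlin(X)$, the integrand is measurable and Jensen's inequality applies.

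If $X$ is complex, we may regard it as a real space. A real-linear map $\R^n\to X$ has a complex-linear extension to $\C^n$ whose norm is larger by at most $\sqrt2$, and the same holds for $X^*$. So the real version of $\nu_n(B)$ is at most twice the complex one. We therefore \emph{assume real scalars until the end of Section \ref{sec:parap}}.

\subsection{Gaussian sums and tensors}
For a finite family $(x_i)$ in a Banach space $E$, let
\begin{equation*}
  \gam{(x_i)}:=\Big(\E\BNorm{\sum_i\gamma_ix_i}{}^2\Big)^{1/2},
\end{equation*}
where $\gamma_i$ are independent standard Gaussians. For an operator $U$ from a finite-dimensional Hilbert space $H$ into $E$, let $\gam{U}:=\gam{(Ue_i)}$, with any orthonormal basis $(e_i)$. We write $\abs{\cdot}$ for Euclidean norms. We have (see \cite[Chapter 9]{HNVW2})
\begin{equation}\label{eq:ideal}
  \Norm{U}{}\leq\gam{U},\qquad\gam{UO}\leq\gam{U}\Norm{O}{}
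\end{equation}
for any operator $O$ between Hilbert spaces. In particular, $\Norm{\sum c_ix_i}{}\leq\abs{c}\,\gam{(x_i)}$ and $\gam{(c_ix_i)}\leq\max\abs{c_i}\,\gam{(x_i)}$. If $\Gamma:\R^n\to H$ is a matrix with independent standard Gaussian entries, then Chevet's inequality \cite[Theorem 3.20]{LT} and the equivalence of Gaussian moments give
\begin{equation}\label{eq:Chevet}
  \big(\E\Norm{U\Gamma}{}^2\big)^{1/2}\leq C\big(\gam{U}+\sqrt n\,\Norm{U}{}\big)
\end{equation}
with an absolute constant.

For $A=\sum_ix_i\otimes y_i\in X\otimes X^*$ and $B\in\bddlin(X)$, the pairing and the injective norm are
\begin{equation*}
  \pair{B}{A}:=\sum_i\pair{Bx_i}{y_i},\qquad
  \Norm{A}{\vee}:=\max_{\Norm{\xi}{X^*}\leq1}\BNorm{\sum_i\pair{x_i}{\xi}y_i}{X^*}.
\end{equation*}
Since $\pair{B}{A}=\E\pair{B\sum\gamma_ix_i}{\sum\gamma_iy_i}$, we have
\begin{equation}\label{eq:proj}
  \abs{\pair{B}{A}}\leq\Norm{B}{}\,\gam{(x_i)}\,\gam{(y_i)}.
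\end{equation}

\subsection{Consequences of the UMD property}
Let $E$ be one of $X$, $X^*$ and $X\oplus_2X^*$. UMD spaces have finite cotype, and in such spaces Gaussian and Rademacher sums are comparable, with constants depending on the cotype data \cite[Chapter 7]{HNVW2}. We fix an integer $q\geq2$ such that these three spaces have cotype $q$. Both $q$ and the cotype constant can be bounded in terms of an upper bound for $\beta_{2,X}$; otherwise an $\ell^2$-sum of counterexamples would be a UMD space without finite cotype. Until the end of Section \ref{sec:parap}, the constants implicit in $\lesssim$ and $\eqsim$ depend only on this upper bound, and on $d$ and $p$ when these are present.

Let $(z_k)$ be a finite $E$-valued martingale difference sequence, on any probability space and in any filtration. Randomising the signs, we get
\begin{equation}\label{eq:UMD}
  \BNorm{\sum_kz_k}{L^2}\eqsim\big\|\gam{(z_k)}\big\|_{L^2},\qquad
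  \sum_k\E\Norm{z_k}{}^q\lesssim\E\BNorm{\sum_kz_k}{}^q.
\end{equation}
If $j(k)$ is a predictable sequence with values in a finite set, then also
\begin{equation}\label{eq:block}
  \Big\|\Big|\Big(\sum_{k:\,j(k)=j}z_k\Big)_j\Big|_\gamma\Big\|_{L^2}\lesssim\big\|\gam{(z_k)}\big\|_{L^2}.
\end{equation}
To see this, apply \eqref{eq:UMD} to the martingale differences $\eps_{j(k)}z_k$ for fixed signs $\eps_j$, average over the signs, and pass to Gaussian sums.

\section{Paraproducts}\label{sec:parap}

The dyadic paraproduct is $\Pi_bf:=\sum_{Q\in\mathscr D}\D_Qb\,\ave{f}_Q$. We prove Theorem \ref{thm:parapIntro} in the following form, which also shows that the order of summation is irrelevant.

\begin{theorem}\label{thm:parap}
Let $p\in(1,\infty)$. For all $f\in L^p(\R^d;X)$ and $g\in L^{p'}(\R^d;X^*)$,
\begin{equation*}
  \sum_{Q\in\mathscr D}\Babs{\int\pair{\D_Qb\,\ave{f}_Q}{\D_Qg}}
  \lesssim\Norm{b}{\BMO_d(\R^d;\Mac(X))}\Norm{f}{L^p}\Norm{g}{L^{p'}}.
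\end{equation*}
\end{theorem}

Most of the work takes place on $\Omega=\{-1,1\}^N$, with the uniform probability $\P$, the coordinates $r_1,\dots,r_N$, and the filtration $\mathscr F_k=\sigma(r_1,\dots,r_k)$. A sequence is predictable if its $k$th term is $\mathscr F_{k-1}$-measurable. For $f:\Omega\to X$ and $g:\Omega\to X^*$, we write $f_k=\E(f|\mathscr F_k)$, $g_k=\E(g|\mathscr F_k)$ and
\begin{equation*}
  \D_kf:=f_k-f_{k-1}=r_kx_k,\qquad\D_kg:=g_k-g_{k-1}=r_ky_k,
\end{equation*}
where $(x_k)$ and $(y_k)$ are predictable. We also set $Wf:=\gam{(x_k)}$ and $Wg:=\gam{(y_k)}$, so that $\Norm{Wf}{L^2}\lesssim\Norm{f}{L^2}$ and $\Norm{Wg}{L^2}\lesssim\Norm{g}{L^2}$ by \eqref{eq:UMD}.

\begin{proposition}\label{prop:main}
For all $N$ and all $f:\Omega\to X$ and $g:\Omega\to X^*$,
\begin{equation*}
  \E\sup_{\Norm{B}{\Mac}\leq1}\Babs{\sum_{k=1}^N\pair{Bf_{k-1}}{\D_kg}}\lesssim\Norm{f}{L^\infty}\Norm{g}{L^\infty}.
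\end{equation*}
\end{proposition}

The proof uses four lemmas.

\subsection{A trace inequality}
The first lemma is deterministic. It improves \eqref{eq:proj} for tensors of small injective norm.

\begin{lemma}\label{lem:trace}
Let $A=\sum_{i=1}^Ku_i\otimes v_i\in X\otimes X^*$. For all $B\in\bddlin(X)$ and $n\geq1$,
\begin{equation*}
  \abs{\pair{B}{A}}\lesssim\nu_n(B)\,\gam{(u_i)}\,\gam{(v_i)}+n^{2q}\Norm{B}{}\Norm{A}{\vee}.
\end{equation*}
\end{lemma}

\begin{proof}
By homogeneity, let $\gam{(u_i)}=\gam{(v_i)}=1$. Let $H=\R^K$, and define $U:H\to X$ and $V:H\to X^*$ by $Ue_i=u_i$ and $Ve_i=v_i$. Then $\Norm{U}{},\Norm{V}{}\leq1$ and $\pair{B}{A}=\tr(V^*BU)$. Let $K_1,K_2\subset H$ be the images of the closed unit balls of $X^*$ and $X$ under $U^*$ and $V^*$. These sets are compact and absolutely convex, and
\begin{equation}\label{eq:orth}
  \abs{(w,w')}\leq\alpha:=\Norm{A}{\vee}\qquad\text{for all }w\in K_1,\ w'\in K_2.
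\end{equation}

Let $\varrho=n^{-1/2}$. Among all $k\geq0$ and $w_1,\dots,w_k\in K_1$, choose those that maximise $\varrho^{-k}\operatorname{vol}_k(w_1,\dots,w_k)$. Here $\operatorname{vol}_k$ is the volume of the parallelepiped, and $\operatorname{vol}_0=1$. Let $P_1$ be the orthogonal projection onto the span of the $w_j$. Adding a vector does not increase the maximised quantity, so every point of $K_1$ is within $\varrho$ of this span. That is,
\begin{equation*}
  \Norm{U(I-P_1)}{}\leq\varrho.
\end{equation*}
Neither does removing a vector, so each $w_j$ is at distance at least $\varrho$ from the span of the others. This has two consequences. First, if $\abs{\sum c_jw_j}\leq1$, then $\abs{c_j}\leq1/\varrho$; so $P_1$ maps the unit ball of $H$ into $(k/\varrho)K_1$. Second, the Gram--Schmidt orthonormalisation $(e_j')$ of $(w_j)$ satisfies $\Norm{Ue_j'}{}\geq(w_j,e_j')\geq\varrho$. By cotype, $k^{1/q}\varrho\lesssim\gam{U}=1$.

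Construct $P_2$ from $V$ and $K_2$ in the same way. Both ranks are at most some $M$ with $1\leq M\lesssim n^{q/2}$, and \eqref{eq:orth} gives
\begin{equation*}
  \Norm{VP_1}{}\leq M\alpha/\varrho,\qquad\Norm{UP_2}{}\leq M\alpha/\varrho,\qquad\Norm{P_1P_2}{}\leq M^2\alpha/\varrho^2.
\end{equation*}
With $U_0=U(I-P_1)$ and $V_0=V(I-P_2)$, we have
\begin{equation*}
  \tr(V^*BU)=\tr(V_0^*BU_0)+\tr(P_1V^*BUP_1)+\tr(P_2V^*BU_0P_2).
\end{equation*}
In absolute value, the last two terms add up to at most
\begin{equation*}
  M\Norm{B}{}\big(\Norm{VP_1}{}+\Norm{UP_2}{}+\Norm{P_1P_2}{}\big)\leq3M^3n\,\alpha\Norm{B}{}\lesssim n^{2q}\alpha\Norm{B}{}.
\end{equation*}
For the first term, let $\Gamma:\R^n\to H$ be a standard Gaussian matrix. Since $\E\,\Gamma\Gamma^*=nI$,
\begin{equation*}
  \abs{\tr(V_0^*BU_0)}=\frac1n\big|\E\tr\big((V_0\Gamma)^*BU_0\Gamma\big)\big|
  \leq\nu_n(B)\,\E\big(\Norm{U_0\Gamma}{}\Norm{V_0\Gamma}{}\big).
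\end{equation*}
As $\gam{U_0},\gam{V_0}\leq1$ and $\Norm{U_0}{},\Norm{V_0}{}\leq n^{-1/2}$, this is $\lesssim\nu_n(B)$ by \eqref{eq:Chevet}.
\end{proof}

\subsection{An estimate in the injective norm}
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:inj}
Let $(u_k)_{k=1}^N$ be a predictable $X$-valued sequence on $\Omega$ with $\Norm{u_k}{}\leq\lambda$, and put $\Lambda:=\big\|\gam{(u_k)}\big\|_{L^2}$. Let $\pi(l)\in\{1,\dots,l\}$ be predictable indices. Then, for all $g:\Omega\to X^*$,
\begin{equation*}
  \E\BNorm{\sum_{l=1}^Nu_{\pi(l)}\otimes\D_lg}{\vee}\lesssim\big(\lambda+\sqrt{\lambda\Lambda}\big)\Norm{g}{L^2}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\lambda>0$ and $v_k:=\sum_{l:\,\pi(l)=k}\D_lg$. Choose a function $\xi$ from $\Omega$ into the unit ball of $X^*$ such that the injective norm in the statement equals $\Norm{\sum_kc_kv_k}{}$, where $c_k:=\pair{u_k}{\xi}$. We have $\abs{c_k}\leq\lambda$, but $c_k$ may depend on all coordinates of $\omega\in\Omega$. We will approximate it by a sequence that is predictable in a larger filtration.

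\emph{Step 1: the larger filtration.} We adjoin random signs $\eta_1,\dots,\eta_N$, one at a time. Once the joint law of $(\omega,\eta_1,\dots,\eta_{k-1})$ is defined, set
\begin{equation*}
  \mathscr G_k:=\sigma(r_j,\eta_j:j<k),\qquad\hat c_k:=\E(c_k|\mathscr G_k),\qquad w_k:=c_k-\hat c_k,
\end{equation*}
and define the conditional law of $\eta_k\in\{-1,1\}$ by
\begin{equation}\label{eq:eta}
  \E(\eta_k|\omega,\eta_1,\dots,\eta_{k-1})=\frac{w_k}{4\lambda}\in\big[-\tfrac12,\tfrac12\big].
\end{equation}
The law of $\omega$ is still $\P$, and every point $(\omega,\eta)$ has positive probability. Note that $\abs{\hat c_k}\leq\lambda$ and $\E(\eta_k|\mathscr G_k)=0$. Finally, let
\begin{equation*}
  \mathscr G_k':=\sigma(\mathscr G_k,\eta_k),\qquad\mu_k:=\E(r_k|\mathscr G_k'),
\end{equation*}
so that $\mathscr F_{k-1}\subset\mathscr G_k\subset\mathscr G_k'\subset\mathscr G_{k+1}$.

\emph{Step 2: the approximation error.} By \eqref{eq:eta} and $\E w_k\hat c_k=0$, we have $\E\eta_kc_k=\E w_k^2/(4\lambda)$. Since $u_k$ is $\mathscr G_k$-measurable, $(\eta_ku_k)$ is a martingale difference sequence. Hence, with $w=(w_k)_k$, \eqref{eq:UMD} gives
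\begin{equation}\label{eq:w}
  \E\abs{w}^2=4\lambda\,\E\Big\langle\sum_k\eta_ku_k,\xi\Big\rangle
  \leq4\lambda\BNorm{\sum_k\eta_ku_k}{L^2}\lesssim\lambda\Lambda.
\end{equation}

\emph{Step 3: the drift.} We compute the probability of a point $(\omega,\eta)$ in two ways: from the construction, and by successive conditioning in the order $\eta_1,r_1,\eta_2,r_2,\dots$. After multiplying by $4^N$, the results are
\begin{equation*}
  \prod_{k=1}^N\Big(1+\frac{\eta_kw_k}{4\lambda}\Big)=\prod_{k=1}^N(1+\mu_kr_k).
\end{equation*}
Take logarithms and expectations. On the left, use $\log(1+s)\leq s$ and \eqref{eq:eta}. On the right, use
\begin{equation*}
  \E\big(\log(1+\mu_kr_k)\big|\mathscr G_k'\big)
  =\frac{1+\mu_k}{2}\log(1+\mu_k)+\frac{1-\mu_k}{2}\log(1-\mu_k)\geq\frac{\mu_k^2}{2}.
\end{equation*}
With $\mu=(\mu_k)_k$, we obtain
\begin{equation}\label{eq:mu}
  \E\abs{\mu}^2\leq\frac{\E\abs{w}^2}{8\lambda^2}\lesssim\frac{\Lambda}{\lambda}.
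\end{equation}

\emph{Step 4: conclusion.} Recalling that $\D_lg=r_ly_l$, we write
\begin{equation*}
  \sum_kc_kv_k=\sum_kw_kv_k+\sum_l\hat c_{\pi(l)}\mu_ly_l+\sum_l\hat c_{\pi(l)}(r_l-\mu_l)y_l=:I+II+III.
\end{equation*}
By \eqref{eq:ideal}, $\Norm{I}{}\leq\abs{w}\,\gam{(v_k)}$ and $\Norm{II}{}\leq\lambda\abs{\mu}\,Wg$. By \eqref{eq:block}, the $L^2$ norm of $\gam{(v_k)}$ is $\lesssim\Norm{Wg}{L^2}\lesssim\Norm{g}{L^2}$. So \eqref{eq:w}, \eqref{eq:mu} and Cauchy--Schwarz give
\begin{equation*}
  \E\Norm{I}{}+\E\Norm{II}{}\lesssim\sqrt{\lambda\Lambda}\,\Norm{g}{L^2}.
\end{equation*}
Since $\pi(l)\leq l$ is predictable, $\hat c_{\pi(l)}y_l$ is $\mathscr G_l'$-measurable. The terms of $III$ are therefore martingale differences, and $\Norm{III}{L^2}\lesssim\lambda\Norm{Wg}{L^2}\lesssim\lambda\Norm{g}{L^2}$ by \eqref{eq:UMD}.
\end{proof}

\subsection{A clock and a maximal inequality}
In this subsection and the next, we fix $f:\Omega\to X$ and $g:\Omega\to X^*$ with $\Norm{f}{L^\infty},\Norm{g}{L^\infty}\leq1$. Let $\kappa:=1/(q+1)$.

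\begin{lemma}\label{lem:clock}
There is a predictable sequence $0=\theta_1<\theta_2<\dots<\theta_N$ such that $\E\theta_N\lesssim1$ and
\begin{equation}\label{eq:Holder}
  \max\big(\Norm{f_{l-1}-f_{k-1}}{},\Norm{g_{l-1}-g_{k-1}}{}\big)\leq4(\theta_l-\theta_k)^\kappa,\qquad k\leq l.
\end{equation}
\end{lemma}

\begin{proof}
Consider the martingale $\Phi_k=(f_k,g_k)$ in $X\oplus_2X^*$. For $j\geq0$, define the stopping times
\begin{equation*}
  \tau^j_0:=0,\qquad\tau^j_{i+1}:=\min\big\{k>\tau^j_i:\Norm{\Phi_k-\Phi_{\tau^j_i}}{}>2^{-j}\big\},
\end{equation*}
with $\min\emptyset=\infty$. Let $J^j_k$ be the number of $i\geq1$ with $\tau_i^j\leq k$. The second bound in \eqref{eq:UMD}, applied to the differences of $(\Phi_{\tau^j_i\wedge N})_i$, gives $\E J^j_N\lesssim2^{jq}$. Hence
\begin{equation*}
  \theta_k:=\frac{k-1}{N}+\sum_{j=0}^\infty2^{-j(q+1)}J^j_{k-1}
\end{equation*}
is predictable and strictly increasing, and $\E\theta_N\lesssim1$.

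If $\theta_l-\theta_k\geq1$ or $k=l$, then \eqref{eq:Holder} is trivial. Otherwise, choose $j\geq0$ with $2^{-j-1}\leq(\theta_l-\theta_k)^\kappa<2^{-j}$. Then $J^j_{l-1}=J^j_{k-1}$. So $\Phi_{k-1}$ and $\Phi_{l-1}$ are within $2^{-j}$ of the same $\Phi_{\tau^j_i}$, and their distance is at most $2^{1-j}\leq4(\theta_l-\theta_k)^\kappa$.
\end{proof}

Let $\mathscr I_m$ be the family of dyadic intervals $I\subset[0,\infty)$ of length $2^{-m}$. We define
\begin{equation*}
  f(I):=\sum_{k:\,\theta_k\in I}\D_kf,\qquad W_mf:=\gam{(f(I))_{I\in\mathscr I_m}},\qquad W_*f:=\sup_{m\geq0}W_mf,
\end{equation*}
and likewise for $g$. The indices in the sum $f(I)$ are consecutive, so $\Norm{f(I)}{}\leq2$. Each $W_mf$ is controlled by \eqref{eq:block}. We need to control the supremum, because the scales that matter will depend on the value of the symbol.

\begin{lemma}\label{lem:max}
We have $\Norm{W_*f}{L^2}+\Norm{W_*g}{L^2}\lesssim1$.
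\end{lemma}

\begin{proof}
We treat $f$; the proof for $g$ is identical. For large $m$, no interval of $\mathscr I_m$ contains two of the points $\theta_k$, and then $W_mf=Wf$. So the supremum is attained. Let $E_m$ be the event that it is first attained at $m$. Fix $m$ with $E_m\neq\emptyset$, and let
\begin{equation*}
  \Q:=\P(\,\cdot\,|E_m),\qquad\mu_k:=\E_\Q(r_k|\mathscr F_{k-1}).
\end{equation*}
Successive conditioning shows that $\prod_k(1+\mu_kr_k)=1/\P(E_m)$ on $E_m$. Moreover,
\begin{equation*}
  \E_\Q\big((1+\mu_kr_k)^{-1/2}\big|\mathscr F_{k-1}\big)=\tfrac12\big(\sqrt{1+\mu_k}+\sqrt{1-\mu_k}\big)\leq e^{-\mu_k^2/8}.
\end{equation*}
Iterating this gives $\E_\Q\big(\P(E_m)^{1/2}e^{\abs{\mu}^2/8}\big)\leq1$. Thus $\E(1_{E_m}e^{\abs{\mu}^2/8})\leq1$, and in particular
\begin{equation}\label{eq:mu4}
  \E\big(1_{E_m}\abs{\mu}^4\big)\lesssim1.
\end{equation}

The vectors $(r_k-\mu_k)x_k$ are martingale differences under $\Q$. Let
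\begin{equation*}
  \tilde f(I):=\sum_{k:\,\theta_k\in I}(r_k-\mu_k)x_k,\qquad\tilde W:=\gam{(\tilde f(I))_{I\in\mathscr I_m}}.
\end{equation*}
By \eqref{eq:block} under $\Q$, and since $\abs{r_k-\mu_k}\leq2$, we have $\E_\Q\tilde W^2\lesssim\E_\Q(Wf)^2$.

Now argue pointwise on $E_m$. Call $I\in\mathscr I_m$ \emph{heavy} if $\sum_{\theta_k\in I}\mu_k^2>1$, and \emph{light} otherwise. For light $I$, the vectors $(\mu_k1_{\{\theta_k\in I\}})_k\in\R^N$ are disjointly supported and have length at most one. Since $f(I)=\tilde f(I)+\sum_{\theta_k\in I}\mu_kx_k$, it follows from \eqref{eq:ideal} that
\begin{equation*}
  \gam{(f(I))_{I\text{ light}}}\leq\tilde W+Wf.
\end{equation*}
There are at most $\abs{\mu}^2$ heavy intervals. For each of them, \eqref{eq:Holder} shows that $f(I)$ differs from its last term $\D_kf$ by a vector of norm at most $4\cdot2^{-\kappa m}$. These last terms form a subfamily of $(\D_kf)_k$, so
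\begin{equation*}
  \gam{(f(I))_{I\text{ heavy}}}\leq Wf+4\cdot2^{-\kappa m}\abs{\mu}^2.
\end{equation*}
Together with \eqref{eq:mu4}, these bounds give
\begin{equation*}
  \E\big(1_{E_m}(W_mf)^2\big)\lesssim\E\big(1_{E_m}(Wf)^2\big)+2^{-2\kappa m}.
\end{equation*}
Summing over $m\geq0$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
Let $I_-$ and $I_+$ be the left and right halves of $I$. If $j<k$, there is exactly one dyadic interval $I\subset[0,\infty)$ with $\theta_j\in I_-$ and $\theta_k\in I_+$. Therefore
\begin{equation*}
  \sum_{k=1}^Nf_{k-1}\otimes\D_kg=f_0\otimes(g-g_0)+\sum_{m\in\mathbb Z}A_m,\qquad
  A_m:=\sum_{I\in\mathscr I_m}f(I_-)\otimes g(I_+),
\end{equation*}
with finitely many non-zero terms.

Let $\Norm{B}{\Mac}\leq1$, so that also $\Norm{B}{}\leq1$. The first term contributes at most $2$. The midpoints of the intervals with $\abs{I}\geq2$ are distinct positive integers, and $g(I_+)=0$ unless the midpoint is at most $\theta_N$. Hence
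\begin{equation}\label{eq:large}
  \sum_{m<0}\abs{\pair{B}{A_m}}\leq4\theta_N.
\end{equation}

Fix $m\geq0$. Let $\pi(l)$ be the least $k$ such that $\theta_k$ and $\theta_l$ lie in the same interval of $\mathscr I_{m+1}$. Let $u_k:=f(I_-)$ if $\pi(k)=k$ and $\theta_k\in I_+$ for some $I\in\mathscr I_m$, and let $u_k:=0$ otherwise. Then
\begin{equation*}
  A_m=\sum_{l=1}^Nu_{\pi(l)}\otimes\D_lg.
\end{equation*}
A non-zero $u_k$ equals $f_{k-1}-f_{j-1}$, where $j<k$ is the first index with $\theta_j\in I$. So both $\pi$ and $(u_k)$ are predictable, and $\Norm{u_k}{}\leq4\cdot2^{-\kappa m}$ by \eqref{eq:Holder}. Moreover $\gam{(u_k)}\leq W_*f$. Lemmas \ref{lem:inj} and \ref{lem:max} give
\begin{equation}\label{eq:decay}
  \E\Norm{A_m}{\vee}\lesssim2^{-\kappa m/2}.
\end{equation}

Let $L:=8q(q+1)$ and $n_m:=2^{\lfloor m/L\rfloor}$, so that $n_m^{2q}\leq2^{\kappa m/4}$. By \eqref{eq:Macnorm}, we have $\sum_{m\geq0}\nu_{n_m}(B)\leq2L$. We apply Lemma \ref{lem:trace} with $n=n_m$ to the defining representation of $A_m$, and get
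\begin{equation*}
  \sum_{m\geq0}\abs{\pair{B}{A_m}}\lesssim W_*f\cdot W_*g+\sum_{m\geq0}2^{\kappa m/4}\Norm{A_m}{\vee}.
\end{equation*}
The right sides of this bound and of \eqref{eq:large} do not depend on $B$. Their expectations are $\lesssim1$ by Lemma \ref{lem:max}, \eqref{eq:decay} and Lemma \ref{lem:clock}.\qed

\subsection{Proof of Theorem \ref{thm:parap}}
We begin with a local estimate. Let $S\in\mathscr D$, and let $b,f,g$ be constant on the dyadic subcubes of $S$ of some generation $K$. We claim that
\begin{equation}\label{eq:local}
  \Babs{\sum_{Q\subset S}\int\pair{\D_Qb\,\ave{f}_Q}{\D_Qg}}
  \lesssim\abs{S}\,\Norm{b}{L^\infty(S;\Mac)}\Norm{f}{L^\infty(S)}\Norm{g}{L^\infty(S)}.
\end{equation}
On the left, $\D_Qb$ may be replaced by $b$. Bisecting in one coordinate direction at a time, we identify the subcubes of generation $K$ with the points of $\{-1,1\}^{dK}$, so that $\mathscr F_{dk}$ corresponds to generation $k$. Then
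\begin{equation*}
  \sum_{Q\subset S}\ave{f}_Q\otimes\D_Qg
  =\sum_{l=1}^{dK}f_{l-1}\otimes\D_lg-\sum_{1\leq i<j\leq d}\ \sum_{k=0}^{K-1}\D_{dk+i}f\otimes\D_{dk+j}g.
\end{equation*}
Pair this with $b$ and integrate. Proposition \ref{prop:main} handles the first sum. By \eqref{eq:proj}, each pair $(i,j)$ contributes at most $\Norm{b}{}\,Wf\,Wg$ pointwise. This proves \eqref{eq:local}.

The passage to general functions is a standard stopping time argument; compare \cite{HH}. Let $\mathscr Q\subset\mathscr D$ be finite. Replacing $g$ by $\sum_{Q\in\mathscr Q}\pm\D_Qg$ increases its norm by a factor of at most $\beta_{p,X}$. It therefore suffices to bound $\abs{\pair{\Pi_bf}{g}}$ when $g=\sum_{Q\in\mathscr Q}\D_Qg$. From now on we only consider cubes that are at least as large as the smallest cube of $\mathscr Q$.

We build a family $\mathscr S$, starting from the maximal cubes of $\mathscr Q$. Given $S\in\mathscr S$, we add the maximal dyadic $S'\subsetneq S$ on which at least one of
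\begin{equation*}
  \Norm{f}{X},\qquad\Norm{g}{X^*},\qquad\Norm{b-\ave{b}_S}{\Mac}
\end{equation*}
has an average exceeding six times its average on $S$. The sets $E_S:=S\setminus\bigcup S'$ are pairwise disjoint, and $\abs{E_S}\geq\frac12\abs{S}$. Let $\mathscr D(S)$ consist of the cubes $Q\subset S$ that are not contained in any $S'$, and put
\begin{equation*}
  f^S:=1_S\ave{f}_S+\sum_{Q\in\mathscr D(S)}\D_Qf,\qquad g^S:=1_S\ave{g}_S+\sum_{Q\in\mathscr D(S)}\D_Qg,\qquad b^S:=\sum_{Q\in\mathscr D(S)}\D_Qb.
\end{equation*}
On $S$, the values of these functions are averages of $f$, $g$ and $b-\ave{b}_S$ over children of cubes in $\mathscr D(S)$. Their norms are thus at most $6\cdot2^d$ times the three averages on $S$. For $Q\in\mathscr D(S)$, the $Q$th term of $\pair{\Pi_bf}{g}$ is unchanged if we replace $b,f,g$ by $b^S,f^S,g^S$. For all other $Q\subset S$, we have $\D_Qg^S=0$. Hence \eqref{eq:local} gives
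\begin{equation*}
  \abs{\pair{\Pi_bf}{g}}\lesssim\Norm{b}{\BMO_d(\R^d;\Mac(X))}\sum_{S\in\mathscr S}\abs{S}\,\ave{\Norm{f}{}}_S\ave{\Norm{g}{}}_S.
\end{equation*}
With $M$ the dyadic maximal operator, the last sum is at most
\begin{equation*}
  2\sum_{S\in\mathscr S}\int_{E_S}M(\Norm{f}{})\,M(\Norm{g}{})\leq2pp'\Norm{f}{L^p}\Norm{g}{L^{p'}}.
\end{equation*}
This proves Theorem \ref{thm:parap}. Since $X$ is reflexive, Theorem \ref{thm:parapIntro} follows by duality.\qed

\section{Set-up for the $T(1)$ theorem}\label{sec:setup}

We use the framework of \cite[Section 4]{Hyt}, with real or complex scalars. Let $\mathcal Q(\R^d;X)$ be the span of the functions $1_Qx$, where $x\in X$ and $Q$ is a half-open cube with sides parallel to the axes. Let $t$ be a bilinear form on $\mathcal Q(\R^d;X)\times\mathcal Q(\R^d;X^*)$. We assume that, for a continuous kernel $K:\{x\neq y\}\to\bddlin(X)$,
\begin{equation*}
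  t(f,g)=\iint\pair{K(x,y)f(y)}{g(x)}\ud y\ud x
\end{equation*}
when the supports of $f$ and $g$ are disjoint. For scalar $\phi$ and $\psi$, we view $t(\phi,\psi)$ as the operator on $X$ given by $\pair{t(\phi,\psi)x}{x^*}=t(\phi x,\psi x^*)$.

The \emph{$R$-bound} of a set $\mathscr T\subset\bddlin(X)$ is the least $C$ such that
\begin{equation*}
  \E\BNorm{\sum_k\eps_kT_kx_k}{}^2\leq C^2\,\E\BNorm{\sum_k\eps_kx_k}{}^2
\end{equation*}
for all finite families $T_k\in\mathscr T$ and $x_k\in X$, where $\eps_k$ are independent random signs. Fix $\delta\in(0,1]$. The \emph{$R$-bounded Calder\'on--Zygmund estimates} require finite $R$-bounds for the three families
\begin{equation*}
  \abs{x-y}^dK(x,y),\qquad\frac{\abs{x-y}^{d+\delta}}{\abs{x-z}^\delta}\big[K(x,y)-K(z,y)\big],\qquad
  \frac{\abs{x-y}^{d+\delta}}{\abs{x-z}^\delta}\big[K(y,x)-K(y,z)\big],
\end{equation*}
indexed by $\abs{x-y}>2\abs{x-z}>0$. The \emph{weak $R$-boundedness property} requires the same for the family $\abs{Q}^{-1}t(1_Q,1_Q)$, indexed by cubes. We write $C_T$ for the sum of these four $R$-bounds.

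For a scalar test function $\psi$ with $\int\psi=0$, choose $z\in\supp\psi$ and a scalar test function $\chi$ that equals $1$ near $\supp\psi$, and set
\begin{equation*}
  t(1,\psi):=t(\chi,\psi)+\iint\big[K(x,y)-K(z,y)\big](1-\chi(y))\psi(x)\ud x\ud y.
\end{equation*}
We write $t(1,\cdot)=b_1$ if $t(1,\psi)=\int b_1\psi$ for all such $\psi$. The identity $t(\cdot,1)=b_2$ is defined symmetrically. The functions $b_1$ and $b_2$ are what we called $T1$ and $(T^*1)^*$ in the Introduction.

\begin{theorem}\label{thm:T1}
Let $X$ be a UMD space and $p\in(1,\infty)$. Let $t$ be as above with $C_T<\infty$. Suppose that $t(1,\cdot)=b_1$ and $t(\cdot,1)=b_2$ belong to $\BMO(\R^d;\bddlin(X))$, and that $b_1-b_2\in\BMO(\R^d;\Mac(X))$. Then $t(f,g)=\pair{Tf}{g}$ for a unique $T\in\bddlin(L^p(\R^d;X))$, and
\begin{equation}\label{eq:T1}
  \Norm{T}{}\leq C_1\beta_{p,X}^2\big(C_T+\Norm{b_2}{\BMO(\R^d;\bddlin(X))}\big)+C_2\Norm{b_1-b_2}{\BMO(\R^d;\Mac(X))}.
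\end{equation}
Here $C_1$ depends only on $d$, $p$ and $\delta$, while $C_2$ depends only on $d$, $p$ and an upper bound for $\beta_{p,X}$.
\end{theorem}

For $b_1=b_2$, the bound \eqref{eq:T1} is that of \cite[Theorem 4.7]{Hyt}.

\section{Proof of the $T(1)$ theorem}\label{sec:T1proof}

We need two known results. The first is the representation theorem of H\"anninen and Hyt\"onen \cite{HH}, in the version for the present test functions given in \cite[Theorem 5.1]{Hyt} and the discussion following it. We state it with the series of dyadic shifts already summed.

\begin{theorem}[\cite{HH,Hyt}]\label{thm:rep}
Suppose that $C_T<\infty$, and that $t(1,\cdot)=b_1$ and $t(\cdot,1)=b_2$ belong to $\BMO(\R^d;\bddlin(X))$. Then, for all test functions $f$ and $g$,
\begin{equation*}
  t(f,g)=t_0(f,g)+\E_\omega\big\langle\big(\Pi^\omega_{b_1}+(\Pi^\omega_{b_2^*})^*\big)f,g\big\rangle,
\end{equation*}
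where $\Pi^\omega$ denotes the paraproduct of a random dyadic system $\mathscr D^\omega$, and
\begin{equation*}
  \abs{t_0(f,g)}\leq C(d,p,\delta)\,\beta_{p,X}^2\,C_T\Norm{f}{L^p}\Norm{g}{L^{p'}}.
\end{equation*}
\end{theorem}

\begin{theorem}[\cite{Hyt}, Theorem 3.2]\label{thm:symm}
In every dyadic system, the symmetrised paraproduct $\Lambda_b:=\Pi_b+(\Pi_{b^*})^*$ satisfies
\begin{equation*}
  \Norm{\Lambda_b}{\bddlin(L^p(\R^d;X))}\leq C(d)\,\beta_{p,X}^2\Norm{b}{\BMO(\R^d;\bddlin(X))}.
\end{equation*}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:T1}]
In Theorem \ref{thm:rep}, we write
\begin{equation*}
  \Pi^\omega_{b_1}+(\Pi^\omega_{b_2^*})^*=\Lambda^\omega_{b_2}+\Pi^\omega_{b_1-b_2}.
\end{equation*}
Theorem \ref{thm:symm} applies to the first term and Theorem \ref{thm:parap} to the second, both uniformly in $\omega$. So $\abs{t(f,g)}$ is at most $\Norm{f}{L^p}\Norm{g}{L^{p'}}$ times the right side of \eqref{eq:T1}. The test functions are dense, and $L^{p'}(\R^d;X^*)^*=L^p(\R^d;X)$ by reflexivity. This gives the operator $T$ and the stated bound.
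\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $s_n(b(x))\leq\sigma_n$ for all $n$ and $x$, then $h_n\leq s_n$ and \eqref{eq:Macnorm} show that $\Norm{b}{\BMO(\R^d;\Mac(X))}\leq4\sum\sigma_n/n$. The upper bound thus follows from Theorem \ref{thm:T1}. For the lower bound, we fix $n$ and first construct an operator with values in $\ell^2_n$.

\emph{Step 1: the symbol.} Let $L=(1_{\{j\leq k\}})_{k,j=1}^n$ be the summation matrix. The inverse of $L^*L$ is a second difference matrix, and its eigenvalues give the classical formula
\begin{equation*}
  a_j(L)=\Big(2\sin\frac{(2j-1)\pi}{4n+2}\Big)^{-1}\geq\frac{n}{\pi j},\qquad1\leq j\leq n.
\end{equation*}
Let $B$ be the real matrix with the same singular vectors as $L$ and with singular values $\sigma_1,\dots,\sigma_n$. Then
\begin{equation}\label{eq:tri}
  \frac1n\sum_{j\leq k}B_{kj}=\frac1n\tr(BL^*)\geq\frac1\pi\sum_{j=1}^n\frac{\sigma_j}{j}.
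\end{equation}
Let $\lambda_l=8^l$ and $\zeta_l(x)=e^{i\lambda_lx_1}$, and define $b(x)$ by its entries
\begin{equation*}
  b_{kj}(x):=B_{kj}\,\zeta_{2k+1}(x)\,\overline{\zeta_{2j}(x)}.
\end{equation*}
This is $B$ multiplied on both sides by diagonal unitaries, so its singular values are $\sigma_1,\dots,\sigma_n$ for every $x$.

Write $b=\sum_{l=2}^{2n+1}b^{(l)}$, where $b^{(l)}$ keeps the entries with $\max(2k+1,2j)=l$. Each $b^{(l)}$ is part of a single row or column of $b$, and its frequencies have modulus between $\frac78\lambda_l$ and $\lambda_l$. Consequently, for every cube $Q$,
\begin{equation}\label{eq:bl}
  \Norm{b^{(l)}}{\infty}\leq\sigma_1,\qquad\Norm{\nabla b^{(l)}}{\infty}\leq\lambda_l\sigma_1,\qquad
  \BNorm{\fint_Qb^{(l)}}{}\leq\frac{4\sigma_1}{\lambda_l\ell(Q)}.
\end{equation}

\emph{Step 2: the operator.} Fix a Schwartz function $\phi$ with $\hat\phi(\xi)=1$ for $\abs{\xi}\leq\frac14$ and $\hat\phi(\xi)=0$ for $\abs{\xi}\geq\frac12$, where $\hat\phi(\xi)=\int\phi(x)e^{-ix\cdot\xi}\ud x$. With $\phi_l=\lambda_l^d\phi(\lambda_l\,\cdot)$, let
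\begin{equation*}
  T_0f:=\sum_lb^{(l)}\,(\phi_l*f),\qquad K(x,y)=\sum_lb^{(l)}(x)\phi_l(x-y).
\end{equation*}
Then $T_01=b$. Also $T_0^*1=0$, because $\hat\phi_l$ vanishes at all frequencies of $b^{(l)}$ and at their negatives. By \eqref{eq:bl} and the decay of $\phi$,
\begin{equation*}
  \abs{x-y}^d\Norm{K(x,y)}{}+\abs{x-y}^{d+1}\Norm{\nabla_{x,y}K(x,y)}{}\lesssim\sigma_1.
\end{equation*}
For weak boundedness, put $s=\lambda_l\ell(Q)$. If $s\leq1$, then $\Norm{\phi_l*1_Q}{\infty}\lesssim s^d$. If $s>1$, then
\begin{equation*}
  \int_Q\abs{1-\phi_l*1_Q}\leq\int\abs{\phi_l(z)}\,\abs{Q\setminus(Q+z)}\ud z\lesssim\frac{\abs{Q}}{s}.
\end{equation*}
With \eqref{eq:bl}, this gives $\Norm{\fint_Qb^{(l)}(\phi_l*1_Q)}{}\lesssim\sigma_1\min(s^d,s^{-1})$, and the sum over $l$ is $\lesssim\sigma_1$. In a Hilbert space, $R$-bounds coincide with uniform bounds. Hence $C_{T_0}\lesssim\sigma_1$, uniformly in $n$.

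\emph{Step 3: the lower bound.} Let $\chi\neq0$ be a Schwartz function with $\hat\chi$ supported in the unit ball, and let $f=n^{-1/2}(\chi\zeta_{2j})_{j=1}^n$. The convolution $\phi_l*(\chi\zeta_{2j})$ equals $\chi\zeta_{2j}$ if $2j<l$, and vanishes if $2j\geq l$. Therefore
\begin{equation*}
  (T_0f)_k=\chi\,\zeta_{2k+1}\,n^{-1/2}\sum_{j\leq k}B_{kj}.
\end{equation*}
By Cauchy--Schwarz in $k$ and \eqref{eq:tri}, we have $\abs{T_0f}\geq\pi^{-1}\abs{f}\sum_{j\leq n}\sigma_j/j$ pointwise. So the norm of $T_0$ on $L^p(\R^d;\ell^2_n)$ is at least $\pi^{-1}\sum_{j\leq n}\sigma_j/j$.

\emph{Step 4: transfer to $X$.} An infinite-dimensional space of non-trivial type, and in particular our $X$, contains uniformly complemented copies of $\ell^2_n$ \cite{FTJ,Pisier}. That is, there are $J:\ell^2_n\to X$ and $P:X\to\ell^2_n$ with $PJ=I$, $\Norm{J}{}\leq1$ and $\Norm{P}{}\leq C_X$, where $C_X$ is independent of $n$. Let $T:=cJT_0P$. If $c>0$ is small enough, independently of $n$ and $(\sigma_j)$, then $C_T\leq\sigma_1$, $T^*1=0$, and
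\begin{equation*}
  s_j\big((T1)(x)\big)\leq a_j\big(cJb(x)P\big)\leq\sigma_j\qquad\text{for all }j.
\end{equation*}
Since $PTJ=cT_0$, we get $\Norm{T}{}\geq c(\pi C_X)^{-1}\sum_{j\leq n}\sigma_j/j$. It remains to let $n\to\infty$.
\end{proof}

\begin{remark}\label{rem:ideal}
Let $X$ be an infinite-dimensional complex Hilbert space, and suppose that \eqref{eq:T1} holds with a symmetrically normed ideal $\mathfrak S$ in place of $\Mac(X)$. In the example above we can take $J$ isometric and $P=J^*$. Choosing $\sigma_j=a_j(B)$, we find that $\sum_ja_j(B)/j\lesssim\Norm{B}{\mathfrak S}$ for all $B\in\mathfrak S$. Thus the Macaev ideal is the largest symmetrically normed ideal for which the theorem holds.

In a general UMD space, Theorem \ref{thm:sharp} settles all conditions on the decay of $s$-numbers, but not all conceivable ideals. One could ask for the weaker condition $\sup_{R,S}\sum_na_n(RBS)/n<\infty$, in which the supremum defining the Hilbert numbers is moved outside the sum. We have not been able to decide whether this condition is also sufficient.
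\end{remark}

\end{document}
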